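\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Quantization on carpets by counting]
{A counting proof of the asymptotic order of the quantization errors on Bedford-McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-affine measure on a Bedford-McMullen carpet, and let $s_r$ be its quantization dimension of order $r\in(0,\infty)$. We give a short, self-contained proof of Zhu's theorem that the $k$th quantization error for $\mu$ is comparable to $k^{-1/s_r}$. Both bounds come from one count of the approximate squares, of all orders at once, whose weight is at least a given threshold. The proof needs neither separated sub-squares nor optimal sets, and it includes the degenerate carpets.
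\end{abstract}

\maketitle

\section{Introduction}

Fix integers $2\leq m\leq n$ and a set $G\subset\{0,\ldots,n-1\}\times\{0,\ldots,m-1\}$ with at least two elements. The attractor of the maps
\[
f_{ij}(x,y):=\Big(\frac{x+i}{n},\frac{y+j}{m}\Big),\qquad (i,j)\in G,
\]
is called a Bedford-McMullen carpet \cite{Bed:84,Mc:84}. Given positive numbers $p_{ij}$, $(i,j)\in G$, with sum one, the associated self-affine measure is the only Borel probability measure $\mu$ for which
\begin{equation}\label{selfaffine}
\mu=\sum_{(i,j)\in G}p_{ij}\,\mu\circ f_{ij}^{-1};
\end{equation}
see \cite{Hut:81}. We put
\[
G_y:=\{j:(i,j)\in G\text{ for some }i\},\qquad q_j:=\sum_{i:(i,j)\in G}p_{ij},\qquad\theta:=\frac{\log m}{\log n}\in(0,1].
\]

Quantization theory asks how well a measure can be approximated using $k$ points; the standard reference is \cite{GL:00}. Let $d$ be the metric given by a norm on $\mathbb{R}^2$ and let $r\in(0,\infty)$. The $k$th quantization error $e_{k,r}(\mu)$ is given by
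\[
e_{k,r}^r(\mu):=\inf\Big\{\int d(x,\alpha)^r\,d\mu(x):\alpha\subset\mathbb{R}^2,\ 1\leq\card(\alpha)\leq k\Big\}.
\]
For $s>0$, the lower and upper quantization coefficients are
\[
\underline{Q}_r^s(\mu):=\liminf_{k\to\infty}k^{r/s}e_{k,r}^r(\mu),\qquad
\overline{Q}_r^s(\mu):=\limsup_{k\to\infty}k^{r/s}e_{k,r}^r(\mu).
\]
If both are positive and finite, then $s$ equals the quantization dimension, that is, the limit of $\log k/(-\log e_{k,r}(\mu))$.

Define $t\in(0,1)$ by
\begin{equation}\label{maineq}
\bigg(\sum_{(i,j)\in G}(p_{ij}m^{-r})^{t}\bigg)^{\theta}\bigg(\sum_{j\in G_y}(q_jm^{-r})^{t}\bigg)^{1-\theta}=1.
\end{equation}
There is exactly one solution, since the left side is continuous and strictly decreasing in $t$, exceeds $1$ at $t=0$, and equals $m^{-r}$ at $t=1$. Set $s_r:=rt/(1-t)$, so that
\[
t=\frac{s_r}{s_r+r},\qquad 1-\frac1t=-\frac{r}{s_r}.
\]

Kesseb\"ohmer and Zhu \cite{KZ:16} identified $s_r$ as the quantization dimension for $\mu$. They also bounded the coefficients away from zero and infinity under extra conditions on the rows of $(p_{ij})$. Zhu \cite{Zhu:16} removed these conditions. The purpose of this paper is to give a simpler proof of that result.

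\begin{theorem}[Zhu]\label{mthm}
For the measure $\mu$ in \eqref{selfaffine} and every $r\in(0,\infty)$,
\[
0<\underline{Q}_r^{s_r}(\mu)\leq\overline{Q}_r^{s_r}(\mu)<\infty.
\]
\end{theorem}

The proof in \cite{Zhu:16} moves antichains of approximate squares into the space $G^{\mathbb{N}}\times G_y^{\mathbb{N}}$, where a product measure is available, and moves other antichains back. This correspondence does not preserve inclusion, so each direction needs its own analysis of overlaps. The lower bound also rests on estimates from \cite{KZ:16,Zhu:11}, which select well separated sub-squares and control how an optimal set is distributed among them.

Our proof replaces these steps by two observations. First, we count \emph{all} approximate squares of weight at least $\epsilon$, nested or not. This number depends only on the list of weights, so no overlaps arise, and a geometric series shows that it is comparable to $\epsilon^{-t}$ (Lemma \ref{count}). Second, the same count does the work of separation. It shows that we can afford to discard every square with a much heavier neighbour, and after that no point of the plane is close to more than a bounded number of the remaining squares (Lemma \ref{lower}). No result from quantization theory is used, not even the dimension formula of \cite{KZ:16}. Nor do we need the standing assumptions of \cite{KZ:16,Zhu:16} that $m<n$ and that $G$ meets at least two rows and two columns.

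Several ingredients come from earlier work. Approximate squares go back to \cite{Bed:84,Mc:84}. Their weights, and the idea of counting squares of comparable weight across different orders, appear in \cite{KZ:16}, where the exponential growth rate of such a count is found. The product measure in Lemma \ref{count} is Zhu's \cite{Zhu:16}, and we use it as one uses the exponential change of measure in renewal theory. Lemma \ref{upper} is the usual stopping argument; see \cite{KZ:16,KNZ:23}. For general measures, quantization dimensions are obtained without separation conditions by counting dyadic cubes in \cite{KNZ:23} and, for order zero, in \cite{KN:26}; these results do not give bounds on the coefficients. Finally, we recall a preprint of Zhu \cite{Zhu:25} that extends Theorem \ref{mthm} to Lalley-Gatzouras carpets, with auxiliary measures obtained from Prohorov's theorem. We cite it from memory and have not been able to compare its lower estimate with ours.

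\section{Preliminaries}

A change of norm alters $e_{k,r}(\mu)$ by a bounded factor, so we use the maximum norm. Let $\mathbb{P}$ be the Bernoulli measure on $G^{\mathbb{N}}$ with weights $(p_{ij})$, and define
\[
\pi(\omega):=\Big(\sum_{h\geq1}i_hn^{-h},\ \sum_{h\geq1}j_hm^{-h}\Big),\qquad\omega=((i_h,j_h))_{h\geq1}\in G^{\mathbb{N}}.
\]
The measure $\mathbb{P}\circ\pi^{-1}$ satisfies \eqref{selfaffine} and therefore equals $\mu$.

For $k\geq0$, let
\[
\ell(k):=\lfloor k\theta\rfloor,\qquad\Omega_k:=G^{\ell(k)}\times G_y^{k-\ell(k)},\qquad\Omega^*:=\bigcup_{k\geq0}\Omega_k.
\]
Here $\Omega_0$ consists of the empty word. Consider a word
\[
\sigma=\big((i_1,j_1),\ldots,(i_{\ell(k)},j_{\ell(k)}),j_{\ell(k)+1},\ldots,j_k\big)\in\Omega_k,
\]
whose order is $|\sigma|:=k$. Let $C_\sigma\subset G^{\mathbb{N}}$ be the set of sequences whose first $\ell(k)$ digits $i_h$ and first $k$ digits $j_h$ are those of $\sigma$. The \emph{weight} of $\sigma$ is
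\begin{equation}\label{weight}
w(\sigma):=\mathbb{P}(C_\sigma)\,m^{-kr}=\prod_{h=1}^{\ell(k)}(p_{i_hj_h}m^{-r})\prod_{h=\ell(k)+1}^{k}(q_{j_h}m^{-r}).
\end{equation}
The set $\pi(C_\sigma)$ lies in the approximate square
\[
F_\sigma:=\Big(\sum_{h=1}^{\ell(k)}i_hn^{-h},\ \sum_{h=1}^{k}j_hm^{-h}\Big)+[0,n^{-\ell(k)}]\times[0,m^{-k}].
\]
We set $U_\sigma:=\{x\in\mathbb{R}^2:d(x,F_\sigma)<m^{-k}/2\}$. Two words $\sigma,\rho$ are \emph{neighbours} if $|\sigma|=|\rho|$ and $U_\sigma\cap U_\rho\neq\emptyset$.

\begin{remark}
We will use the following three facts.
\begin{enumerate}
\item[(f1)] The sets $C_\sigma$, $\sigma\in\Omega_k$, partition $G^{\mathbb{N}}$, and these partitions become finer as $k$ grows. So for $k\leq|\tau|$, a word $\tau$ has a unique \emph{ancestor} $\rho\in\Omega_k$ with $C_\tau\subset C_\rho$, obtained by deleting digits. It satisfies
\[
F_\tau\subset F_\rho,\qquad U_\tau\subset U_\rho,\qquad w(\rho)\geq m^{(|\tau|-k)r}w(\tau).
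\]
The ancestor of order $|\tau|-1$ is the \emph{parent} of $\tau$. Each word is the parent of at most $mn$ words.
\item[(f2)] Since $n^{\theta}=m$, we have $m^{-k}\leq n^{-\ell(k)}\leq nm^{-k}$. In particular, $F_\sigma$ has diameter at most $nm^{-|\sigma|}$.
\item[(f3)] The rectangles $F_\sigma$, $\sigma\in\Omega_k$, are distinct cells of one grid, and by (f2) two cells that do not touch are at distance at least $m^{-k}$. Hence a word has at most nine neighbours, counting itself.
\end{enumerate}
\end{remark}

For $\epsilon>0$, we define
\[
\Lambda(\epsilon):=\{\sigma\in\Omega^*:w(\sigma)\geq\epsilon\},\qquad\varphi(\epsilon):=\card(\Lambda(\epsilon)).
\]
The next lemma is the only place where \eqref{maineq} and the product form of the weights are used.

\begin{lemma}\label{count}
There is a constant $A\geq1$ such that
\[
A^{-1}\epsilon^{-t}\leq\varphi(\epsilon)\leq A\epsilon^{-t}\qquad\text{for }0<\epsilon\leq1.
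\]
The upper bound also holds for $\epsilon>1$, where $\varphi(\epsilon)=0$.
\end{lemma}

\begin{proof}
Denote the two sums in \eqref{maineq} by $P$ and $Q$, so that $P^\theta Q^{1-\theta}=1$. With $B:=\max\{P/Q,Q/P\}$, we have
\[
Z_k:=P^{\ell(k)}Q^{k-\ell(k)}=(Q/P)^{k\theta-\ell(k)}\in[B^{-1},B].
\]
Choose independent random letters $u_1,u_2,\ldots\in G$ and $v_1,v_2,\ldots\in G_y$, where $u_h=(i,j)$ with probability $(p_{ij}m^{-r})^t/P$ and $v_h=j$ with probability $(q_jm^{-r})^t/Q$. Put
\[
\xi_k:=(u_1,\ldots,u_{\ell(k)},v_1,\ldots,v_{k-\ell(k)})\in\Omega_k,\qquad
S:=\sum_{k\geq0:\;w(\xi_k)\geq\epsilon}w(\xi_k)^{-t}.
\]
By \eqref{weight}, $\xi_k$ equals a given $\sigma\in\Omega_k$ with probability $w(\sigma)^t/Z_k$. The expectation of $S$ is therefore
\begin{equation}\label{mean}
\mathbb{E}S=\sum_{\sigma\in\Lambda(\epsilon)}Z_{|\sigma|}^{-1}\in\big[B^{-1}\varphi(\epsilon),\,B\varphi(\epsilon)\big].
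\end{equation}

Since $\ell(k+1)-\ell(k)\in\{0,1\}$, the word $\xi_{k+1}$ consists of the letters of $\xi_k$ and one more letter. It need not have $\xi_k$ as its parent, but its weight has the same factors and one more. Thus, with $\eta:=m^{-r}\min_{(i,j)\in G}p_{ij}$,
\[
w(\xi_0)=1,\qquad\eta\leq\frac{w(\xi_{k+1})}{w(\xi_k)}\leq m^{-r}.
\]
For $0<\epsilon\leq1$ there is consequently a last index $\kappa$ with $w(\xi_\kappa)\geq\epsilon$, and $w(\xi_\kappa)<\epsilon/\eta$. So the last term of $S$ lies between $\eta^t\epsilon^{-t}$ and $\epsilon^{-t}$, and each earlier term is at most $m^{-rt}$ times the next. For every choice of the letters, this gives
\[
\eta^t\epsilon^{-t}\leq S\leq(1-m^{-rt})^{-1}\epsilon^{-t}.
\]
Taking expectations and using \eqref{mean} proves the lemma.
\end{proof}

\section{Finiteness of the upper quantization coefficient}

For the upper bound, we place one point in each square counted by $\varphi(\epsilon)$.

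\begin{lemma}\label{upper}
If $0<\epsilon\leq1$ and $k\geq\varphi(\epsilon)$, then $e_{k,r}^r(\mu)\leq(mn)^{r+1}k\epsilon$.
\end{lemma}

\begin{proof}
Form $\alpha$ by choosing a point of $F_\sigma$ for each $\sigma\in\Lambda(\epsilon)$. Let $\Upsilon$ be the set of words outside $\Lambda(\epsilon)$ whose parent is in $\Lambda(\epsilon)$. By (f1), $\card(\Upsilon)\leq mnk$. Since $\Lambda(\epsilon)$ is finite and contains the empty word, the sets $C_\tau$, $\tau\in\Upsilon$, cover $G^{\mathbb{N}}$. For $\tau\in\Upsilon$ and $\omega\in C_\tau$, fact (f2) applied to the parent of $\tau$ gives $d(\pi(\omega),\alpha)\leq mn\,m^{-|\tau|}$. Hence
\[
e_{k,r}^r(\mu)\leq\int d(\pi(\omega),\alpha)^r\,d\mathbb{P}(\omega)\leq(mn)^r\sum_{\tau\in\Upsilon}w(\tau)\leq(mn)^{r+1}k\epsilon.\qedhere
\]
\end{proof}

\begin{proposition}\label{propupper}
We have $\overline{Q}_r^{s_r}(\mu)<\infty$.
\end{proposition}

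\begin{proof}
For $k\geq A$, take $\epsilon:=(A/k)^{1/t}\leq1$. Then $\varphi(\epsilon)\leq k$ by Lemma \ref{count}, and Lemma \ref{upper} yields
\[
e_{k,r}^r(\mu)\leq(mn)^{r+1}A^{1/t}k^{1-1/t}=(mn)^{r+1}A^{1/t}k^{-r/s_r}.\qedhere
\]
\end{proof}

\section{Positivity of the lower quantization coefficient}

We now show that any $k$ points stay away from many of the squares counted by $\varphi(\epsilon)$. Each such square contributes a fixed multiple of $\epsilon$ to the error, even when the squares are nested.

\begin{lemma}\label{lower}
Let $c:=2^{-r}(1-m^{-r})$. For every $\epsilon>0$ and all integers $k,L\geq1$,
\[
e_{k,r}^r(\mu)\geq c\,\epsilon\,\big(\varphi(\epsilon)-9\varphi(m^{Lr}\epsilon)-9Lk\big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of words in $\Lambda(\epsilon)$ that have no neighbour in $\Lambda(m^{Lr}\epsilon)$. By (f3),
\[
\card(\Gamma)\geq\varphi(\epsilon)-9\varphi(m^{Lr}\epsilon).
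\]

We claim that a point $a\in\mathbb{R}^2$ lies in $U_\sigma$ for at most $9L$ words $\sigma\in\Gamma$. Suppose that $a\in U_\sigma\cap U_\tau$, where $\sigma,\tau\in\Gamma$ and $|\tau|\geq|\sigma|+L$. By (f1), the ancestor $\rho$ of $\tau$ of order $|\sigma|$ satisfies $a\in U_\rho$ and $w(\rho)\geq m^{Lr}\epsilon$. Then $\rho$ is a neighbour of $\sigma$ in $\Lambda(m^{Lr}\epsilon)$, contrary to $\sigma\in\Gamma$. So the words $\sigma\in\Gamma$ with $a\in U_\sigma$ have at most $L$ different orders. By (f3) there are at most nine of each order, which proves the claim.

Let $\alpha\subset\mathbb{R}^2$ with $1\leq\card(\alpha)\leq k$, and put $\Gamma_\alpha:=\{\sigma\in\Gamma:U_\sigma\cap\alpha=\emptyset\}$. By the claim,
\begin{equation}\label{far}
\card(\Gamma_\alpha)\geq\varphi(\epsilon)-9\varphi(m^{Lr}\epsilon)-9Lk.
\end{equation}
Fix $\omega\in G^{\mathbb{N}}$. The words $\sigma\in\Gamma_\alpha$ with $\omega\in C_\sigma$ have distinct orders. Each of them satisfies $m^{-|\sigma|}\leq2d(\pi(\omega),\alpha)$, because $\pi(\omega)\in F_\sigma$ and $\alpha$ misses $U_\sigma$. Summing a geometric series, we obtain
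\[
\sum_{\sigma\in\Gamma_\alpha}m^{-|\sigma|r}\mathbf{1}_{C_\sigma}(\omega)\leq\frac{2^r\,d(\pi(\omega),\alpha)^r}{1-m^{-r}}.
\]
Integration with respect to $\mathbb{P}$ gives
\[
\int d(x,\alpha)^r\,d\mu(x)\geq c\sum_{\sigma\in\Gamma_\alpha}w(\sigma)\geq c\,\epsilon\,\card(\Gamma_\alpha).
\]
It remains to apply \eqref{far} and take the infimum over $\alpha$.
\end{proof}

\begin{proposition}\label{proplower}
We have $\underline{Q}_r^{s_r}(\mu)>0$.
\end{proposition}

\begin{proof}
Fix an integer $L\geq1$ with $m^{Lrt}\geq18A^2$. For $k\geq1$, take $\epsilon:=(20ALk)^{-1/t}\leq1$. By Lemma \ref{count},
\[
\varphi(\epsilon)-9\varphi(m^{Lr}\epsilon)\geq\big(A^{-1}-9Am^{-Lrt}\big)\epsilon^{-t}\geq\frac{\epsilon^{-t}}{2A}=10Lk.
\]
Lemma \ref{lower} now yields
\[
e_{k,r}^r(\mu)\geq cLk\epsilon=cL(20AL)^{-1/t}k^{-r/s_r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
Combine Propositions \ref{propupper} and \ref{proplower}.
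\end{proof}

\end{document}
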